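\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Cycl}{\operatorname{Cycl}_{\Phi}}
\newcommand{\sgn}{\operatorname{sign}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Cyclicity of boundary limit cycles under smoothing]
{Finite cyclicity under smoothing of boundary limit cycles with tangencies of arbitrary number and multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many limit cycles can smoothing create near a closed trajectory of a planar Filippov system that touches the switching manifold? We study trajectories with $N$ regular-tangential singularities, of arbitrary multiplicities and of sliding or escaping type, under arbitrary smooth perturbations. For transition functions with exponential tails, such as $\tanh$, we prove that the cyclicity is at most $2^{cN^2}$, whatever the multiplicities, provided that an explicit finite list of resonances is avoided. For $\tanh$, no resonance can be removed from the list. For Sotomayor--Teixeira functions of finite smoothness there is no bound in terms of $N$: two contacts of multiplicity $2k$ can produce $k-3$ limit cycles. When the trajectory is hyperbolic and all its contacts have the same type, the sharp bound is three, for all the usual transition functions of class $C^3$.
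\end{abstract}

\maketitle

\section{Introduction}

Discontinuous differential equations are idealized models of friction, relays and biochemical switches. In applications and in simulations the discontinuity is often replaced by a steep sigmoid. One would then like to know how many periodic motions the smooth model can have near a periodic motion of the discontinuous one. The question is delicate when this motion is tangent to the discontinuity.

We work on an open set of $\R^2$ with piecewise smooth systems $Z=(X^+,X^-,h)$,
\[
Z(q)=\begin{cases}X^+(q),& h(q)>0,\\ X^-(q),& h(q)<0.\end{cases}
\]
The vector fields $X^\pm$ and the function $h$ are $C^\infty$, and $0$ is a regular value of $h$. The curve $\Sigma=h^{-1}(0)$ is the switching manifold.

\subsection{Filippov Systems}
Trajectories are understood in the sense of Filippov \cite{Fil}. A point of $\Sigma$ is a \emph{crossing point} if $X^+h\cdot X^-h>0$ there.

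Suppose that a regular orbit of $X^+$ passes through $q\in\Sigma$, that it lies in $\{h>0\}$ in a punctured neighborhood of $q$, and that $X^-h(q)\neq0$. Then $q$ is a visible regular-tangential singularity, which we call a \emph{contact} for short. Its \emph{multiplicity} is the order of vanishing of $h$ along the orbit, and is even or infinite. The contact is of \emph{sliding type} if $X^-h(q)>0$ and of \emph{escaping type} if $X^-h(q)<0$. Contacts of $X^-$ are defined by applying these definitions to $(X^-,X^+,-h)$.

A \emph{boundary cycle} is a simple closed trajectory $\Gamma$, made of regular arcs of $X^\pm$, which meets $\Sigma$ in finitely many crossing points and in $N\geqslant1$ contacts.

\subsection{Regularization}
A \emph{transition function} is a continuous nondecreasing function $\Phi:\R\to[-1,1]$ with $\Phi(\pm\infty)=\pm1$. It defines the regularized system
\begin{equation}\label{reg}
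Z^\Phi_\e=\frac{1+\Phi(h/\e)}2\,X^++\frac{1-\Phi(h/\e)}2\,X^-,\qquad \e>0 .
\end{equation}
Sotomayor and Teixeira \cite{ST} take $\Phi(s)=\sgn s$ for $|s|\geqslant1$. As in \cite{NR}, we write $C^{n-1}_{ST}$ for the class of such functions which are $C^\infty$ on $[-1,1]$, have positive derivative on $(-1,1)$, and whose first nonzero one-sided derivative at $\pm1$ has order $n$. Other common choices are $\tanh$, $\frac2\pi\arctan$ and the error function.

\subsection{Main Goal}
Bonet and Seara \cite{BS} studied the smoothing of a cycle with one quadratic contact. For transition functions with algebraic tails, Kristiansen \cite{K20} proved that a generic unfolding of a repelling cycle of this kind has a unique saddle-node, and at most two limit cycles. The local problem for $\tanh$ is treated in \cite{K17}. Novaes and Rond\'on \cite{NR} allowed one contact of any even multiplicity and decided whether a hyperbolic cycle survives smoothing. In \cite{NR2} they treated other loops through one such singularity.

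Without smoothing, cycles with several or degenerate tangencies are studied in \cite{AGN,CFL}. Cyclicity under smoothing has been studied for sliding cycles through a two-fold, by means of the slow divergence integral \cite{HK,HKPS}. The recently announced finiteness of the Hilbert numbers \cite{OAI} concerns polynomial fields of bounded degree. It covers neither smooth perturbations nor transcendental transition functions.

Our goal is to bound the number of all limit cycles of \eqref{reg} near a boundary cycle with any number of contacts, uniformly in $\e$ and in the perturbation of $Z$. As far as we know, no such bound was available. Two difficulties appear. First, a degenerate contact splits under perturbation into many tangencies, at scales unrelated to $\e$. Second, the exponential contraction at a sliding contact can be cancelled by the exponential expansion at an escaping one. Canard cycles of all small sizes must therefore be counted together with the grazing cycles.

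Theorem \ref{ta} gives the bound for transition functions with exponential tails. The key fact is that the transition map at a contact obeys an approximate logistic equation, which does not depend on the multiplicity or on the unfolding (Proposition \ref{logistic}). No blow-up is needed. The return map is then governed by a gradient-like Lotka--Volterra system on a simplex, whose faces account for the canards. Theorem \ref{tb} gives the sharp bound three when all contacts have the same type. Theorem \ref{tc} shows that Theorem \ref{ta} fails for the transition functions of \cite{NR}. Thus the choice of the sigmoid decides whether a high multiplicity can create many limit cycles.

Theorem \ref{ta} is a counterpart of Mourtada's theorem on generic hyperbolic polycycles \cite{Mou}. Both problems lead to compositions of translations and power maps, which are studied in \cite{Pan}. A related passage to a limit polynomial system is used in \cite{Duk} to bound multiplicities of limit cycles. Theorem \ref{tb} relies on two classical tools: the integral formula for the Schwarzian derivative of a flow \cite{Llo} and the minimum principle \cite{Sin}.

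\subsection{Structure of the paper}
Section \ref{sec:main} contains the statements. Section \ref{sec:can} gives a canonical form near a contact and defines the return map. Sections \ref{sec:tr} and \ref{sec:lv} study the transition map and the limit system. Theorem \ref{ta}(a), Theorem \ref{tb} and Theorem \ref{tc} are proved in Sections \ref{sec:fin}, \ref{sec:three} and \ref{sec:many}. Section \ref{sec:ex} presents an explicitly solvable example and completes the proof of Theorem \ref{ta}.

\section{Main results}\label{sec:main}

\begin{definition}
The \emph{cyclicity under smoothing} $\Cycl(Z,\Gamma)$ is the least $m\leqslant\infty$ with the following property. There exist a neighborhood $W$ of $\Gamma$, a $C^\infty$ neighborhood $\mathcal U$ of $(X^+,X^-,h)$ and $\e_0>0$ such that $\widetilde Z^\Phi_\e$ has at most $m$ periodic orbits contained in $W$, for all $\widetilde Z\in\mathcal U$ and $0<\e<\e_0$.
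\end{definition}

Let $q_1,\dots,q_N$ be the contacts of $\Gamma$ in the order of the flow, and put $q_{i+N}=q_i$. Near $q_i$, the set $\Sigma\setminus\{q_i\}$ lies either inside or outside $\Gamma$. We call this the \emph{side} of $q_i$.

The holonomy along $\Gamma$ is defined by changing the vector field at the crossing points only. For $i<j$, let $\mu(i,j)$ be the absolute value of its derivative from $q_i$ to $q_j$, both transversals being parametrized by $h$. In particular, $K=\mu(i,i+N)$ is the multiplier of $\Gamma$.

\begin{definition}
The cycle $\Gamma$ is \emph{resonant} if $K=1$, or if there are $r\geqslant1$ and indices
\[
i_1<j_1<i_2<j_2<\dots<i_r<j_r<i_{r+1}=i_1+N
\]
such that each $q_{i_\ell}$ is of escaping type, each $q_{j_\ell}$ is of sliding type and on the same side as $q_{i_{\ell+1}}$, and
\[
\mu(i_1,j_1)\,\mu(i_2,j_2)\cdots\mu(i_r,j_r)=1 .
\]
\end{definition}

The \emph{tails} of $\Phi$ are the functions
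\[
p_+(s)=\frac{1-\Phi(s)}{1+\Phi(s)},\qquad p_-(s)=\frac{1+\Phi(-s)}{1-\Phi(-s)} .
\]

\subsection{Exponential tails}
Consider the following hypothesis.
\begin{itemize}
\item[{\bf (E)}] $\Phi$ is $C^\infty$, $|\Phi|<1$, and there is $\alpha>0$ such that both tails satisfy $p^{(j)}(s)/p(s)\to(-\alpha)^j$ as $s\to+\infty$, for every $j\geqslant1$.
\end{itemize}
For $\Phi=\tanh$ both tails equal $e^{-2s}$.

\begin{mtheorem}\label{ta}
There is an absolute constant $c$ for which the following statements hold.
\begin{itemize}
\item[(a)] Let $\Phi$ satisfy {\bf (E)}, and let $\Gamma$ be a non-resonant boundary cycle with $N$ contacts of arbitrary, possibly infinite, multiplicities. Then
\[
\Cycl(Z,\Gamma)\leqslant 2^{cN^2}.
\]
\item[(b)] Let $\Phi=\tanh$. Every resonant list of types, sides and multipliers is realized by a boundary cycle with quadratic contacts and $\Cycl(Z,\Gamma)=\infty$.
\item[(c)] Let $\Phi=\tanh$. For every $N$ there is a non-resonant boundary cycle with $N$ contacts and $\Cycl(Z,\Gamma)\geqslant N+1$.
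\end{itemize}
\end{mtheorem}

\subsection{Contacts of one type}
If all contacts have the same type, the only resonance is $K=1$. In this case a weaker hypothesis on $\Phi$ gives a sharp bound.
\begin{itemize}
\item[{\bf (T)}] $\Phi$ is $C^3$. Each tail satisfies $s^jp^{(j)}(s)\to0$ as $s\to+\infty$ for $j\leqslant3$, and there are $C>0$ and $s_0$, with $0<p(s_0)<\infty$, such that
\[
0\leqslant(-1)^jp^{(j)}(s)\leqslant C(1+|s|)\,(-1)^{j+1}p^{(j+1)}(s)
\]
for $s\geqslant s_0$ and $j=0,1,2$.
\end{itemize}
This holds for $\tanh$, for $\frac2\pi\arctan$, for the error function, and for every $\Phi\in C^{n-1}_{ST}$ with $n\geqslant4$.

\begin{mtheorem}\label{tb}
Let $\Phi$ satisfy {\bf (T)}, and let $\Gamma$ be a boundary cycle all of whose contacts are of sliding type, with arbitrary multiplicities.
\begin{itemize}
\item[(a)] If $K<1$, then $\Cycl(Z,\Gamma)=1$.
\item[(b)] If $K>1$, then $\Cycl(Z,\Gamma)\leqslant3$. Equality holds if there are contacts on both sides of $\Gamma$.
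\end{itemize}
\end{mtheorem}

The case in which all contacts are of escaping type follows by reversing time.

\subsection{Transition functions of finite smoothness}

\begin{mtheorem}\label{tc}
Let $\Phi\in C^{n-1}_{ST}$ with $n\geqslant2$. Suppose that a boundary cycle $\Gamma$ has a sliding contact and an escaping contact on the same side, both of multiplicity at least $2k$. Then $\Cycl(Z,\Gamma)\geqslant k-3$, whatever the multipliers. In particular, the cyclicity is infinite if both multiplicities are infinite.
\end{mtheorem}

\begin{remark}
A non-resonant cycle with two such contacts of infinite multiplicity has finite cyclicity for $\tanh$, and infinite cyclicity for every $\Phi\in C^{n-1}_{ST}$, $n\geqslant2$. We do not decide whether the cyclicity in Theorem \ref{tc} is finite when the multiplicities are finite. We also do not treat cycles through two-folds or equilibria.
\end{remark}

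\section{Canonical Form and Preliminary Results}\label{sec:can}

Let $Z_\nu\to Z$ in $C^\infty$ and $\e_\nu\to0$. We usually omit the index $\nu$. Limits and the symbol $o(1)$ refer to $\nu\to\infty$.

Replacing $(X^+,X^-,h,\Phi(s))$ by $(X^-,X^+,-h,-\Phi(-s))$ preserves \eqref{reg} and exchanges the tails. So, when working near a contact $q_i$, we assume that it is a contact of $X^+$, and we write $p=p_+$.

The vectors $X^+(q_i)$ and $X^-(q_i)$ are independent. Take as coordinates a first integral $x$ of $X^-$, with $X^+x>0$, and a first integral $y$ of $X^+$, increasing towards the interior of $\Gamma$. They can be chosen to converge in $C^\infty$ to coordinates centered at $q_i$. Then $X^+$ is parallel to $\p_x$ and $X^-$ is parallel to $\p_y$. Where $\Phi(h/\e)>-1$, the orbits of \eqref{reg} solve
\begin{equation}\label{can}
\frac{dy}{dx}=g(x,y)\,p\Big(\frac{h(x,y)}\e\Big),\qquad g=\frac{X^-y}{X^+x}.
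\end{equation}
For the limit system we have $h_x(0,0)=0$, and $h(x,0)>0$ for small $x\neq0$. Moreover, $gh_y>0$ for a sliding contact and $gh_y<0$ for an escaping one.

Fix $s_0$ with $0<p(s_0)<\infty$, taking the value in {\bf (T)} when that hypothesis is assumed. Choose a small box $R_i=\{|x|\leqslant\delta,\ |y|\leqslant\delta_1\}$ such that, uniformly for large $\nu$, the function $h$ is positive on its vertical sides and
\begin{equation}\label{barrier}
|h_x|<|gh_y|\,p(s_0)\quad\text{on }R_i .
\end{equation}

Let $U_i$ be the transition map of \eqref{can} from $x=-\delta$ to $x=\delta$. Let $P_i$ be the transition map of \eqref{reg} from the exit side of $R_i$ to the entrance side of $R_{i+1}$.

\begin{lemma}\label{conn}
On a fixed neighborhood of $0$, the map $P_i$ converges to the holonomy of $Z$. The convergence is $C^3$ under {\bf (T)}. It is $C^\infty$ under {\bf (E)} and for $\Phi\in C^{n-1}_{ST}$.
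\end{lemma}

\begin{proof}
Away from $\Sigma$, the function $\Phi(h/\e)$ converges to $\pm1$ in the stated topology. Near a crossing point, take coordinates $(u,h)$. Since $Z^\Phi_\e h$ is bounded away from zero, the orbits solve
\[
du/dh=G_\nu\big(u,h,\Phi(h/\e)\big),
\]
where $G_\nu$ is smooth and converges in $C^\infty$. The right-hand side and each of its $u$-derivatives are bounded, and they converge for $h\neq0$, uniformly in $u$. Gronwall's inequality, applied to this equation and its variational equations, gives $C^\infty$ convergence of the transition map.
\end{proof}

Multiplying the coordinates $y$ by positive constants, we arrange that
\[
P_i'(0)\to1\quad(1\leqslant i<N),\qquad P_N'(0)\to K.
\]
The return map to the entrance side of $R_1$ is
\[
F=P_N\circ U_N\circ\dots\circ P_1\circ U_1 .
\]

Suppose that $\Cycl(Z,\Gamma)\geqslant m\geqslant2$. Then $Z_\nu$ and $\e_\nu$ can be chosen so that the regularized system has $m$ periodic orbits in the $1/\nu$-neighborhood of $\Gamma$. We prove the upper bounds along such a sequence.

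\begin{lemma}\label{ret}
For large $\nu$, the map $F$ is defined on an interval $I_\nu$ and has at least $m$ fixed points there. The orbits starting in $I_\nu$ sweep a region $D_i\subset R_i$ on which $h>\e s_0$ and $y\to0$ uniformly.
\end{lemma}

\begin{proof}
In $R_i$, the functions $x$ and $y\sgn g$ are nondecreasing along orbits, and their sum is strictly increasing. Hence no periodic orbit stays in $R_i$. Between the boxes, orbits close to $\Gamma$ follow $\Gamma$. Each of the $m$ periodic orbits therefore crosses the boxes in cyclic order, through their vertical sides.

In a sliding box, \eqref{barrier} gives $dh/dx=h_x+gh_y\,p(s_0)>0$ on the curve $h=\e s_0$. The periodic orbits enter with $h>\e s_0$, so this inequality persists. In an escaping box the same argument applies backwards from the exit side.

Thus the periodic orbits meet $R_i$ in graphs of solutions of \eqref{can}. A solution starting between two of these graphs stays between them, and it satisfies $h>\e s_0$ because $h$ is monotone in $y$. Take for $I_\nu$ the convex hull of the points where the periodic orbits enter $R_1$. Since $F$ is increasing, its periodic points are fixed points.
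\end{proof}

\section{The Transition Map}\label{sec:tr}

In this section we assume {\bf (E)}. For the limit system, define
\[
\kappa_i=\alpha\,h_y(q_i)\neq0\quad(1\leqslant i\leqslant N),\qquad \kappa_{i+N}=K\kappa_i .
\]
Then $\mu(i,j)=|\kappa_j/\kappa_i|$, and $q_i$, $q_j$ are on the same side if and only if $\kappa_i\kappa_j>0$. Put $Y=y/\e$ and $\widehat U_i(Y)=U_i(\e Y)/\e$.

\begin{proposition}\label{logistic}
Let $T=\widehat U_i$ if $q_i$ is of sliding type, and $T=\widehat U_i^{-1}$ if it is of escaping type. On the interval corresponding to the orbits in $D_i$ we have $0<T'\leqslant1$ and
\[
\frac{T''}{T'}=\kappa_i(1-T')+\mathcal E_i ,
\]
where $\mathcal E_i$ and each of its derivatives tend to zero uniformly.
\end{proposition}

The length of this interval may tend to infinity, and $T'$ may be exponentially small on it.

\begin{proof}
Reversing $x$ reduces the escaping case to the sliding case and does not change $\kappa=\kappa_i$. So assume $gh_y>0$.

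We first show that $h/\e\to+\infty$ uniformly on $D_i$. Fix $s_1>s_0$. At the points of $D_i$ with $h=\e s_1$ we have $y\to0$ and $h\to0$. Hence $x\to0$, and so $h_x\to0$. For large $\nu$ it follows that $dh/dx=h_x+gh_y\,p(s_1)>0$ at these points. The orbits enter with $h>\e s_1$, so they never reach this level.

Write \eqref{can} as $dY/dx=v(x,Y)$, with
\[
v(x,Y)=\e^{-1}g(x,\e Y)\,p\big(h(x,\e Y)/\e\big).
\]
The first $Y$-derivative of $h(x,\e Y)/\e$ is $h_y$. Its higher $Y$-derivatives, and all $Y$-derivatives of $g(x,\e Y)$, are $O(\e)$. By {\bf (E)},
\[
\p_Y^jv=\big((-\alpha h_y)^j+o(1)\big)\,v\quad\text{on }D_i .
\]
In particular, $v_Y<0$ and $|v|\leqslant C|v_Y|$. The function $w=v_{YY}+\kappa v_Y$ satisfies
\[
\p_Y^jw=\big((-\alpha h_y)^{j+1}(\kappa-\alpha h_y)+o(1)\big)\,v .
\]
For $|x|\leqslant\delta'$, the factor $\kappa-\alpha h_y$ is $O(\delta')+o(1)$. For $|x|\geqslant\delta'$, the function $h$ is bounded away from zero, so $v\to0$ because $p$ decays exponentially. Since $\delta'>0$ is arbitrary, for each $j$ we obtain
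\begin{equation}\label{w}
|\p_Y^jw|\leqslant o(1)\,(1+|v_Y|)\quad\text{uniformly on }D_i .
\end{equation}

Let $\p$ denote differentiation with respect to the initial value $Y(-\delta)$, and let
\[
Q(x)=\p Y(x)=\exp\int_{-\delta}^xv_Y\in(0,1].
\]
All integrals are taken along the solution. Note that $Q(\delta)=T'$ and $\int_{-\delta}^x|v_Y|\,Q=1-Q(x)$. Therefore
\begin{equation}\label{Q}
\frac{\p Q}Q=\int_{-\delta}^xv_{YY}\,Q=\kappa(1-Q)+\mathcal E(x),\qquad \mathcal E(x)=\int_{-\delta}^xw\,Q .
\end{equation}

We finish by induction on $r$. Suppose that $|\p^jQ|\leqslant C_rQ$ for all $j\leqslant r$ and all $x$, which is trivial for $r=0$. Each term of $\p^r(wQ)$ is a $Y$-derivative of $w$ multiplied by one or more factors $\p^jQ$ with $j\leqslant r$. Using $Q\leqslant1$ and \eqref{w}, we get
\[
|\p^r\mathcal E(x)|\leqslant o(1)\int_{-\delta}^\delta(1+|v_Y|)\,Q\leqslant o(1)\,(2\delta+1).
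\]
Differentiating $\p Q=Q\,(\kappa(1-Q)+\mathcal E)$ a further $r$ times then gives $|\p^{r+1}Q|\leqslant C_{r+1}Q$. This completes the induction. Now take $x=\delta$ in \eqref{Q}.
\end{proof}

\section{The Limit System}\label{sec:lv}

On the simplex $\Delta=\{J=(J_0,\dots,J_N):\ J_i\geqslant0,\ \sum_iJ_i=1\}$ define
\[
m_0=0,\qquad m_i=\sum_{j=1}^i\kappa_j(J_{j-1}-J_j),\qquad n_i=m_i-\sum_{l=0}^NJ_lm_l .
\]
Let $\mathcal V$ be the Lotka--Volterra vector field, in replicator form,
\begin{equation}\label{lv}
\frac{dJ_i}{d\rho}=J_i\,n_i(J),\qquad i=0,\dots,N .
\end{equation}
The \emph{support} $\{i:J_i>0\}$ is constant along each orbit. If $i<j$ and $J_l=0$ for $i<l<j$, then
\begin{equation}\label{gap}
n_j-n_i=m_j-m_i=\kappa_{i+1}J_i-\kappa_jJ_j .
\end{equation}
In particular, let $l$ be outside the support and let $i$ be a nearest element of the support. Then
\begin{equation}\label{near}
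n_l=n_i+\kappa'J_i,
\end{equation}
where $\kappa'=\kappa_{i+1}$ if $i<l$, and $\kappa'=\kappa_i$ if $i>l$.

At an equilibrium $E$, the numbers $n_i(E)$ vanish on the support. By \eqref{near}, they vanish nowhere else. Define
\[
\Lambda(E)=\sum_{l=0}^N\sgn n_l(E)\in\{-N,\dots,N\}.
\]

\begin{lemma}\label{morse}
System \eqref{lv} has finitely many equilibria in $\Delta$. Every orbit converges to equilibria $E^\pm$ as $\rho\to\pm\infty$. If the orbit is not constant, then $\Lambda(E^-)>\Lambda(E^+)$.
\end{lemma}

\begin{proof}
By \eqref{gap}, an equilibrium is determined by its support.

Consider an orbit with support $S$. Let $i_0=\min S$ and $Y_i=\int_0^\rho J_i$. For consecutive elements $i<j$ of $S$, integration of \eqref{gap} gives
\[
e^{\kappa_jY_j}\,dY_j=C_{ij}\,e^{\kappa_{i+1}Y_i}\,dY_i,\qquad C_{ij}>0 .
\]
So the $Y_j$, and hence $J$, are obtained from $Y_{i_0}$ by arithmetic operations, real exponentials and real logarithms. Such functions are monotone near the ends of their interval of definition, by the o-minimality of the real exponential field \cite{Wil}. Thus the limits $E^\pm$ exist, and they are equilibria.

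We claim that $\sgn n_l(E^-)\geqslant\sgn n_l(E^+)$ for every $l$. If $l\in S$, then $0<J_l\leqslant1$ for all $\rho$, which forces
\begin{equation}\label{signs}
n_l(E^-)\geqslant0\geqslant n_l(E^+).
\end{equation}
If $l\notin S$, then $n_l(E^\pm)\neq0$. Identity \eqref{near}, with a nearest $i\in S$, holds along the orbit and hence at $E^\pm$. Combine it with \eqref{signs} for $i$. If $\kappa'>0$, we get $\sgn n_l(E^-)=1$. If $\kappa'<0$, we get $\sgn n_l(E^+)=-1$. The claim follows in both cases.

Suppose that $\Lambda(E^-)=\Lambda(E^+)$. By the claim and \eqref{signs}, we have $n_l(E^\pm)=0$ for all $l\in S$. So $E^-$ and $E^+$ have support $S$, and they coincide. For consecutive $i<j$ in $S$, the ratio $R=J_j/J_i$ solves the scalar autonomous equation
\[
dR/dY_i=R\,(\kappa_{i+1}-\kappa_jR).
\]
It is therefore monotone. It has the same limit at both ends, so it is constant. Hence the orbit is constant.
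\end{proof}

Let $\Delta_0\subset\Delta$ be defined by $J_i\leqslant J_{i-1}$ when $q_i$ is of sliding type, and $J_i\geqslant J_{i-1}$ when it is of escaping type. This compact set is invariant, because
\[
\frac d{d\rho}(J_{i-1}-J_i)=(J_{i-1}-J_i)(n_{i-1}-\kappa_iJ_i).
\]

\begin{lemma}\label{nonres}
Let $\Gamma$ be non-resonant. If $E\in\Delta_0$ is an equilibrium with $KE_N=E_0$, then $m_N(E)\neq0$.
\end{lemma}

\begin{proof}
Suppose that $m_N(E)=0$. Extend $E_i$ and $m_i$ to all integers $i$ by
\[
E_{i+N}=E_i/K,\qquad m_i-m_{i-1}=\kappa_i(E_{i-1}-E_i).
\]
The increments are $N$-periodic and $m_N=m_0$, so $m_i$ is $N$-periodic. Hence $m_i$ is constant on the extended support $\{i\in\mathbb Z:E_i>0\}$. In particular, $E_i$ is constant on each block of consecutive elements of this set. If the set is $\mathbb Z$, then $K=1$, a contradiction.

Otherwise, write the maximal blocks as $\{i_\ell,\dots,j_\ell-1\}$, with $i_{\ell+r}=i_\ell+N$. Since $E\in\Delta_0$, the contact $q_{i_\ell}$ is of escaping type and $q_{j_\ell}$ is of sliding type. By \eqref{gap},
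\[
\kappa_{j_\ell}E_{i_\ell}=\kappa_{i_{\ell+1}}E_{i_{\ell+1}} .
\]
So $q_{j_\ell}$ and $q_{i_{\ell+1}}$ are on the same side. Multiply these identities for $\ell=1,\dots,r$, and use that $\kappa_iE_i$ is $N$-periodic. This gives $\prod_\ell\kappa_{j_\ell}/\kappa_{i_\ell}=1$, so $\Gamma$ is resonant, again a contradiction.
\end{proof}

We recall two standard results. A \emph{Pfaffian chain} of length $\ell$ on $\R$ is a list of analytic functions with $f_j'=G_j(\tau,f_1,\dots,f_j)$, where the $G_j$ are polynomials. Let $f\not\equiv0$ be a polynomial in $\tau,f_1,\dots,f_\ell$, and suppose that all the polynomials have degree at most $4$. Then $f$ has at most $2^{O(\ell^2)}$ simple zeros \cite{Kho}, and each zero of $f$ has multiplicity at most $2^{O(\ell^2)}$ \cite{Gab}. The implied constants are absolute.

\begin{lemma}\label{pfaff}
There is $M=2^{O(N^2)}$, depending only on $N$, such that along every orbit of \eqref{lv} the function $m_N$ either vanishes identically or has at most $M$ zeros, counted with multiplicity.
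\end{lemma}

\begin{proof}
Use the notation of the proof of Lemma \ref{morse}, and put $R_j=J_j/J_{i_0}$ for $j\in S$, $j>i_0$. Then
\[
\frac{dR_j}{dY_{i_0}}=R_j\,\frac{m_j-m_{i_0}}{J_{i_0}},
\]
and the last quotient is an affine function of the $R_l$ with $l\leqslant j$. The range of $Y_{i_0}$ is an open interval. Parametrize it by $\tau\in\R$ so that $dY_{i_0}/d\tau$ is a polynomial in $Y_{i_0}$ of degree at most $2$. Then $Y_{i_0}$ and the $R_j$ form a Pfaffian chain of length at most $N+1$, and $f=m_N/J_{i_0}$ is affine in this chain.

Suppose $f\not\equiv0$. Near each zero of $f$ there is a zero of $f-\sigma$ or of $f+\sigma$, for small $\sigma>0$. Choosing $\pm\sigma$ to be regular values of $f$, we see that $f$ has at most $2^{O(N^2)}$ distinct zeros. Each of them has multiplicity at most $2^{O(N^2)}$.
\end{proof}

\section{Finite cyclicity}\label{sec:fin}

Assume {\bf (E)}, let $\Gamma$ be non-resonant, and consider a sequence as in Lemma \ref{ret}.

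\subsection{Reduction to the limit system}
By Lemma \ref{conn}, we can reparametrize the first integral $y$ in $R_2,\dots,R_N$ successively so that $P_1,\dots,P_{N-1}$ become the identity. The coordinates still converge in $C^\infty$, and the numbers $\kappa_i$ do not change.

For $Y_0\in\e^{-1}I_\nu$, put $Y_i=\widehat U_i(Y_{i-1})$. We use
\[
\rho=Y_0+Y_1+\dots+Y_N
\]
as the independent variable. This is the natural choice, since it follows whichever section is most expanded. Define $J^\nu_i=dY_i/d\rho$. By Proposition \ref{logistic}, we have $J^\nu\in\Delta_0$ and
\[
\frac d{d\rho}\log\frac{J^\nu_i}{J^\nu_{i-1}}=\kappa_i(J^\nu_{i-1}-J^\nu_i)+e_i .
\]
Here $e_i=\mathcal E_i(Y_{i-1})J^\nu_{i-1}$ for a sliding contact, and $e_i=-\mathcal E_i(Y_i)J^\nu_i$ for an escaping one. Since $\sum_iJ_i^\nu=1$, this gives
\begin{equation}\label{pseudo}
\frac{dJ^\nu}{d\rho}=\mathcal V(J^\nu)+o(1).
\end{equation}
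The error is linear in the $e_i$, with coefficients polynomial in $J^\nu$. By induction on the order, all $\rho$-derivatives of $J^\nu$ are bounded and all $\rho$-derivatives of the $e_i$ tend to zero, uniformly in $\rho$. By Gronwall's inequality, $J^\nu$ is uniformly close to an orbit of $\mathcal V$ on intervals of bounded length.

Let
\[
L(\rho)=\log F'(\e Y_0)=\log P_N'(\e Y_N)+\log(J_N^\nu/J_0^\nu).
\]
Then, uniformly in $\rho$,
\begin{equation}\label{L}
L^{(j+1)}=(\mathcal V^jm_N)(J^\nu)+o(1)\qquad\text{for each }j\geqslant0,
\end{equation}
and
\begin{equation}\label{L0}
KJ_N^\nu-J_0^\nu=o(1)\qquad\text{at the zeros of }L .
\end{equation}

\subsection{Passages between equilibria}
We pass to subsequences freely. Call a sequence $\rho_\nu$ a \emph{passage} if $J^\nu(\rho_\nu)$ converges to a point which is not an equilibrium. Two sequences are \emph{separated} if the distance between them tends to infinity.

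\begin{lemma}\label{pass}
There are at most $2N$ pairwise separated passages.
\end{lemma}

\begin{proof}
By Lemma \ref{morse}, the nonempty level sets of $\Lambda$ form a Morse decomposition of $\Delta$. Hence there is a continuous function $V:\Delta\to\R$ which is constant on each of these sets and strictly decreasing along every nonconstant orbit \cite[Chapter II]{Con}. It takes at most $2N+1$ values on the equilibria.

Let $\rho_\nu<\rho_\nu'$ be separated passages, with limits $J$ and $J'$. Let $E$ be the $\omega$-limit of $J$ and let $E'$ be the $\alpha$-limit of $J'$. We claim that $V(E)\geqslant V(E')$.

If not, choose $b$ with $V(E)<b<V(E')$ which is not a value of $V$ at an equilibrium. The time-one map sends the compact set $\{V\leqslant b\}$ into $\{V\leqslant b-\eta\}$ for some $\eta>0$. By \eqref{pseudo}, for large $\nu$,
\[
V(J^\nu(\rho))\leqslant b\quad\Longrightarrow\quad V(J^\nu(\rho+1))\leqslant b
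\]
whenever both points are in the domain. Fix a large $t$. For large $\nu$ we have $V(J^\nu(\rho_\nu+t))<b$, while $V(J^\nu)>b$ on $[\rho_\nu'-t-1,\rho_\nu'-t]$. Iterating the implication gives a contradiction, and the claim follows.

Since $V$ drops strictly along the limit orbit of each passage, $k$ pairwise separated passages yield $k+1$ distinct values of $V$ on the equilibria. Hence $k\leqslant2N$.
\end{proof}

\subsection{Proof of Theorem \ref{ta}(a)}
By Lemma \ref{ret} and Rolle's theorem, $L$ has zeros $\rho^1_\nu<\dots<\rho_\nu^{m-1}$. We may assume that each $J^\nu(\rho^a_\nu)$ converges, and that each distance $|\rho^a_\nu-\rho^b_\nu|$ converges in $[0,\infty]$. We count separately the zeros whose limit is an equilibrium and those which are passages.

\emph{Zeros with an equilibrium as limit.} Let $\rho_\nu<\rho'_\nu$ be two such zeros, and let $E=\lim J^\nu(\rho_\nu)$. By \eqref{L0} and Lemma \ref{nonres}, we have $m_N(E)\neq0$. Take a small closed ball around $E$ which contains no other equilibrium and no zero of $m_N$. By Rolle's theorem, $L'$ vanishes between $\rho_\nu$ and $\rho_\nu'$. By \eqref{L}, the curve $J^\nu$ must then reach the boundary of the ball.

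So there is a passage between $\rho_\nu$ and $\rho'_\nu$. It is separated from both, because $J^\nu$ converges to an equilibrium at any bounded distance from them. By Lemma \ref{pass}, there are at most $2N+1$ zeros of this kind.

\emph{Zeros which are passages.} Group them into clusters at bounded mutual distance. By Lemma \ref{pass}, there are at most $2N$ clusters. Consider a cluster with $k$ zeros, one of which is $\rho_\nu$. Let $J(\rho)$ be the orbit of \eqref{lv} with $J(0)=\lim J^\nu(\rho_\nu)$. By \eqref{L0}, we have $KJ_N(0)=J_0(0)$.

The function $m_N\circ J$ is not identically zero. Otherwise $n_N=n_0$ along the orbit, so that
\[
\frac d{d\rho}(KJ_N-J_0)=n_0\,(KJ_N-J_0)
\]
and $KJ_N\equiv J_0$. The $\omega$-limit of the orbit would then contradict Lemma \ref{nonres}.

On the convex hull of the cluster, $L'$ has at least $k-1$ zeros. By \eqref{L}, the difference $L'(\rho_\nu+\cdot)-m_N\circ J$ tends to zero there with all its derivatives. Rolle's theorem shows that $m_N\circ J$ has at least $k-1$ zeros, counted with multiplicity. By Lemma \ref{pfaff}, $k\leqslant M+1$.

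Altogether, $m-1\leqslant 2N+1+2N(M+1)$. Hence $m\leqslant2^{cN^2}$ for an absolute constant $c$. \qed

\section{Contacts of one type}\label{sec:three}

Assume {\bf (T)}, and let all contacts be of sliding type. We use the Schwarzian derivative $Sf=f'''/f'-\frac32(f''/f')^2$, which satisfies
\[
S(f_1\circ f_2)=(Sf_1\circ f_2)\,(f_2')^2+Sf_2 .
\]

\begin{lemma}\label{schw}
Let the boxes be sufficiently small, and let $A>0$. For large $\nu$, on the interval corresponding to the orbits in $D_i$,
\[
0<U_i'\leqslant1\qquad\text{and}\qquad SU_i\leqslant 2\delta-\frac A2\big(1-(U_i')^2\big).
\]
\end{lemma}

\begin{proof}
Here $v=g\,p(h/\e)$ denotes the right-hand side of \eqref{can}. Put $a_j=\e^{-j}|p^{(j)}(h/\e)|$. On $D_i$, hypothesis {\bf (T)} gives $a_j\leqslant C\sigma a_{j+1}$ for $j\leqslant2$, where $\sigma=\e+|h|$. Hence
\[
v_y=-gh_y\,a_1\,(1+O(\sigma)),\qquad v_{yyy}=-gh_y^3\,a_3\,(1+O(\sigma)).
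\]
In a small box it follows that $v_y\leqslant0$ and $v_{yyy}\leqslant c_0\sigma^{-2}v_y$, with $c_0>0$.

Choose $\delta'$ so that $c_0\sigma^{-2}\geqslant A$ on $D_i\cap\{|x|\leqslant\delta'\}$ for large $\nu$. On the rest of $D_i$, the function $h$ is bounded away from zero, so $v_y$ and $v_{yyy}$ tend to zero. Thus $v_{yyy}\leqslant Av_y+1$ on $D_i$.

Let $Q(x)=\exp\int_{-\delta}^xv_y\leqslant1$, so that $Q(\delta)=U_i'$. The variational equations give
\[
SU_i=\int_{-\delta}^\delta v_{yyy}\,Q^2\,dx .
\]
Since $\int_{-\delta}^\delta v_yQ^2\,dx=\frac12((U_i')^2-1)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{tb}}
If $K<1$, then $F'\leqslant K+o(1)<1$ on $I_\nu$. So $F$ cannot have two fixed points, and the cyclicity is at most one.

Let $K>1$, and fix $\theta\in(0,1)$ with $K\theta^N>1$. Consider a point of $I_\nu$ where $F'\leqslant1$. For large $\nu$, some factor $U_i'$ is at most $\theta$ there. Take the first such $i$. The composition of the maps preceding $U_i$ has derivative at least $\theta^N/2$. The derivatives of all partial compositions are bounded, and so are the $SP_j$, by Lemma \ref{conn}. Lemma \ref{schw} gives
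\[
SF\leqslant C-\frac A8(1-\theta^2)\,\theta^{2N},
\]
where $C$ does not depend on $A$. Choosing $A$ large, we conclude that $SF<0$ wherever $F'\leqslant1$.

The function $u=(F')^{-1/2}$ satisfies $u''=-\frac12(SF)\,u$. Hence $u''>0$ wherever $u\geqslant1$. If $F$ had four fixed points, then $u$ would equal $1$ at three points $y_1<y_2<y_3$. The maximum of $u$ on $[y_1,y_3]$ would be at least $1$ and would be attained at an interior point, which is impossible. So the cyclicity is at most three.

For the lower bounds, add a small constant $\beta>0$ to $h$ near each contact, with the sign convention of Section \ref{sec:can}. Keep $\beta$ fixed and let $\e\to0$. Suppose that $h_y>0$ in $R_i$. Solutions of \eqref{can} are nondecreasing and stay in $\{h>\e s_0\}$. Their slope tends to zero where $h$ is positive and bounded away from zero. Hence $U_i(y)\to\max\{y,-\beta_i\}$, where $-\beta_i<0$ is the largest value of $y$ on the new switching curve in $R_i$. If $h_y<0$, then similarly $U_i(y)\to\min\{y,\beta_i\}$. In both cases $0<\beta_i=O(\beta)$.

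The limit of $F$ fixes $0$ with slope $K\neq1$. This gives a periodic orbit close to $\Gamma$ for small $\e$, and proves (a). If there are contacts on both sides, the limit of $F$ is $O(\beta)$ on a fixed interval around $0$. For $K>1$, the function $F(y)-y$ therefore changes sign three times in an interval of size $O(\beta)$. \qed

\section{Transition functions of finite smoothness}\label{sec:many}

We now prove Theorem \ref{tc}. We may assume that $k\geqslant4$ and, reversing time if necessary, that $K\geqslant1$. Number the contacts so that the given sliding contact is $q_1$, and let $q_j$ be the given escaping contact. Changing the sign of all the coordinates $y$ if necessary, we have $h_y>0$ at both. We write $z_+=\max\{z,0\}$.

\subsection{Rescaled transition maps}
Let $\mathcal A$ be the set of real polynomials $A$ of degree at most $2k-2$ with $A(\tau)\to-\infty$ as $\tau\to\pm\infty$. Let $T_A^\pm$ be the transition map, from $\tau=-\infty$ to $\tau=+\infty$, of
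\begin{equation}\label{chini}
dY/d\tau=\pm\big(A(\tau)-Y\big)_+^n .
\end{equation}
The map $T_A^+$ is defined on $\R$, and $T_A^-$ is defined on an open half-line.

\begin{lemma}\label{real}
Let $A_1,A_j\in\mathcal A$ and $c_1,c_2\in\R$. There are systems tending to $Z$, and numbers $\e,\eta\to0$, such that $F(\eta Y)/\eta$ converges to
\begin{equation}\label{G}
G(Y)=K\,T^-_{A_j}\big(T^+_{A_1}(Y)+c_1\big)+c_2
\end{equation}
locally uniformly on the domain of $G$. The corresponding orbit segments tend to $\Gamma$.
\end{lemma}

\begin{proof}
Let $\theta\to0$, and put $\eta=\theta^{2k-1}$ and $\e=(\theta\eta^{n-1})^{1/n}$. Then $\eta/\e\to0$. In each box, let $\chi$ be a fixed cut-off function equal to $1$ near the contact.

For $i\neq1,j$, replace $h$ by $h+2\e\chi$ in $R_i$. Then $U_i$ is the identity for $y=O(\eta)$. For $i\in\{1,j\}$, replace $h$ by
\[
\widetilde h(x,y)=h\big(x,\;y-\eta\chi A_i(x/\theta_i)\big)+\e\chi ,
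\]
where $\theta_i$ is a constant multiple of $\theta$, chosen below. The coefficients of the polynomial $\eta A_i(x/\theta_i)$ are $O(\theta)$, so $\widetilde h\to h$ in $C^\infty$.

At points with $y=O(\eta)$ and $\chi\neq1$ we have $\widetilde h>\e$, and the right-hand side of \eqref{can} vanishes. Near the contact, write
\[
h=H(x,y)\,(y+\beta(x)),\qquad H>0,\quad 0\leqslant\beta(x)=O(x^{2k}).
\]
We also have $p(1-z)=\gamma z_+^n(1+O(z_+))$ with $\gamma>0$. In the variables $x=\theta_i\tau$ and $y=\eta Y$, with $Y$ bounded, equation \eqref{can} becomes
\[
\frac{dY}{d\tau}=\frac{\theta_i}\theta\,\gamma gH^n\,\big(1+o(1)\big)\Big(A_i(\tau)-\frac{\beta(\theta_i\tau)}\eta-Y\Big)_+^n .
\]
The right-hand side vanishes outside a fixed interval of $\tau$, and on that interval $\beta(\theta_i\tau)/\eta\to0$. Choose $\theta_i=\theta/(\gamma|g|H^n)$, with $g$ and $H$ evaluated at $q_i$. Then the equation converges to \eqref{chini}, with the sign $+$ for $i=1$ and the sign $-$ for $i=j$.

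Finally, a small perturbation in a flow box just before $R_{i+1}$ composes $P_i$ with any prescribed small translation. Since $P_i(0)\to0$, we can arrange that $P_{j-1}(0)=\eta c_1$, that $P_N(0)=\eta c_2$, and that $P_i(0)=0$ for the other indices. The result now follows from Lemma \ref{conn}.
\end{proof}

\subsection{Proof of Theorem \ref{tc}}
Put $m=\lfloor k/2\rfloor$. By Lemma \ref{real}, it suffices to find a map \eqref{G} such that $G(Y)-Y$ has $2m-2\geqslant k-3$ sign changes on an interval. Sign changes persist under uniformly small perturbations. It is therefore enough to find them for a limit of such maps.

For $a\in\R$ and $b>0$, let $T^\pm_{a,b}$ be the map associated with the parabola $a-(\tau/b)^2$. We need three facts about these maps.

\emph{(i) Every composition of $m$ maps $T^+_{a,b}$ is a locally uniform limit of maps $T_A^+$ with $A\in\mathcal A$. The same holds for the sign $-$, on the domain of the composition.}

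Let $\ell_1,\dots,\ell_m$ be the Lagrange polynomials of the nodes $1,\dots,m$. Given $(a_i,b_i)$, set
\[
A(\tau)=\sum_{i=1}^ma_i\ell_i(\xi)-\lambda^2\sum_{i=1}^m\frac{(\xi-i)^2\,\ell_i(\xi)^4}{b_i^2},\qquad \xi=\frac\tau\lambda .
\]
The degree is $4m-2\leqslant2k-2$. As $\lambda\to\infty$, we have $A(i\lambda+\tau)\to a_i-(\tau/b_i)^2$ locally uniformly. The second sum has nondegenerate minima at the nodes, is positive elsewhere, and dominates the first sum at infinity. Hence, for each $C$, the set $\{A\geqslant-C\}$ stays at bounded distance from $\{\lambda,2\lambda,\dots,m\lambda\}$. This proves (i).

\emph{(ii) The map $Y\mapsto Y/K$ is a locally uniform limit of maps $T^+_{a,b}+c_1$.}

The map $T=T^+_{0,1}$ is $C^1$ and increasing, and it is the identity for $Y\geqslant0$. It is bounded below, because $n\geqslant2$ and $dY/d\tau\geqslant(-1-Y)_+^n$ for $|\tau|\leqslant1$. Hence $\inf T'=0$, and $T'(Y_*)=1/K$ for some $Y_*$. An affine change of $Y$ and a rescaling of $\tau$ show that
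\[
Y\longmapsto\lambda\big(T(Y_*+Y/\lambda)-Y_*\big)
\]
is one of the maps $T^+_{a,b}$. Up to an additive constant, it tends to $Y/K$ as $\lambda\to\infty$.

\emph{(iii) As $b\to0$, locally uniformly in $Y$,}
\[
T^\pm_{a,b}(Y)=Y\pm b\,\gamma_n\,(a-Y)_+^{n+1/2}+o(b),\qquad \gamma_n=\int_{-1}^1(1-t^2)^n\,dt .
\]

This follows by substituting $\tau=bt$ in \eqref{chini}.

At the sliding contact, take $m-1$ maps as in (iii), followed by one map as in (ii). At the escaping contact, take $m-1$ maps as in (iii), and one further map with $a$ so negative that it is the identity on the interval under consideration. Let the small parameters $b$ and the constant $c_2$ be proportional to $\sigma>0$. We obtain, as limits of maps \eqref{G},
\[
Y+\sigma\Big(-1+\sum_{i=1}^{2m-2}(-1)^{i+1}d_i\,(-i-Y)_+^{n+1/2}\Big)+o(\sigma),
\]
with arbitrary $d_i>0$. Choose $d_1,d_2,\dots$ successively large enough. Then the expression in parentheses has alternating signs at $Y=-1,-2,\dots,-(2m-1)$. For small $\sigma$ this gives the required $2m-2$ sign changes. \qed

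\section{An Explicitly Solvable Example}\label{sec:ex}

Let $\Phi=\tanh$. Prescribe $K>0$, nonzero numbers $\kappa_1,\dots,\kappa_N$, and the types of the contacts. Every list of types, sides and multipliers arises in this way. On a thin annulus with coordinates $x\in\R/(N+1)\mathbb Z$ and $y$, consider
\[
X^+=(1,f(x)y),\qquad X^-=(0,g(x)),\qquad h=\beta(x)+\tfrac12\kappa(x)y .
\]
We choose the smooth functions as follows.
\begin{itemize}
\item The function $f$ is supported in $|x|<\frac14$, and $\int f=\log K$.
\item The function $\beta\geqslant0$ vanishes only at $x=1,\dots,N$. On $|x-i|\leqslant\frac14$ we have $\beta=(x-i)^2$ and $\kappa(x)=\kappa_i$.
\item The function $g$ is supported in these $N$ intervals and does not change sign on any of them. The number $\kappa_ig(i)$ is positive for a sliding contact and negative for an escaping one.
\end{itemize}
Then $\Gamma=\{y=0\}$ is a boundary cycle with the prescribed data. The orbits of $Z_\e^\Phi$ solve
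\[
dy/dx=f(x)y+g(x)\,e^{-(2\beta(x)+\kappa(x)y)/\e}.
\]
In the variable $w=e^{\kappa_iy/\e}$, the passage through the $i$-th interval is the translation
\begin{equation}\label{transl}
w\longmapsto w+b_i,\qquad b_i=\frac{\kappa_i}\e\int_{|x-i|\leqslant1/4}g(x)\,e^{-2\beta(x)/\e}\,dx .
\end{equation}
Here $b_i>0$ for a sliding contact and $b_i<0$ for an escaping one.

We use three kinds of small perturbations. First, adding a constant of order $\e\log(1/\e)$ to $\beta$ on the $i$-th interval gives $|b_i|$ any prescribed positive value. Second, perturbing $X^+$ where $g=0$ inserts any map $C^\infty$-close to the identity between two contacts. Third, adding a fixed small positive constant to $\beta$ on the $i$-th interval makes $U_i$ converge to the identity in $C^\infty$ near $0$. A perturbation of the second kind then cancels $U_i$ exactly near $0$, and we say that the contact has been \emph{removed}.

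\subsection{Proof of Theorem \ref{ta}(b)}
If $K=1$, remove all the contacts. The return map becomes the identity near $0$. A perturbation of the second kind then creates any number of hyperbolic limit cycles.

Otherwise, take indices $i_\ell,j_\ell$ as in the definition of resonance. Remove the other contacts, and make $|b_i|=1$ for the remaining ones. We continue the coordinate $y$ along the flow of $X^+$, in agreement with the convention $\kappa_{i+N}=K\kappa_i$.

Let $j=j_\ell$ and $i=i_{\ell+1}$. The map $y\mapsto y'$ from the entrance of $q_j$ to the exit of $q_i$ is given by
\[
e^{\kappa_iy'/\e}=\big(1+e^{\kappa_jy/\e}\big)^{\kappa_i/\kappa_j}-1,
\]
where $\kappa_i/\kappa_j>0$. On $\{\kappa_jy<0\}$ it converges to $y'=(\kappa_j/\kappa_i)y$ as $\e\to0$, locally uniformly with all derivatives.

Choose small numbers $y_\ell$ with $\kappa_{j_\ell}y_\ell<0$. After each escaping contact, insert a small translation so that the limit maps carry these points cyclically to one another. On a fixed small interval around $y_1$, the return map then converges in $C^\infty$ to an affine map which fixes $y_1$ and has slope
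\[
K\prod_{\ell=1}^r\frac{\kappa_{j_\ell}}{\kappa_{i_{\ell+1}}}=\prod_{\ell=1}^r\mu(i_\ell,j_\ell)=1 .
\]
So it converges to the identity. A perturbation of the second kind, tending to zero with $\e$, creates any prescribed number of hyperbolic limit cycles. All the fixed quantities in this construction can be taken arbitrarily small. Hence the cyclicity is infinite. \qed

\subsection{Proof of Theorem \ref{ta}(c)}
Take distinct positive numbers $\kappa_i$. The $N+2$ functions $1,Y,e^{-\kappa_1Y},\dots,e^{-\kappa_NY}$ form an extended Chebyshev system on $\R$. So some combination
\[
D(Y)=d+d_0Y+\sum_{i=1}^Nd_i\,e^{-\kappa_iY}
\]
has $N+1$ simple zeros, and we may assume that all its coefficients are nonzero.

For small $\sigma>0$, take $K=1+\sigma d_0$ and $b_i=\sigma\kappa_id_i$, choosing the types according to the signs of the $d_i$. Insert a final translation by $\e\sigma d$. By \eqref{transl}, the return map in the variable $Y=y/\e$ does not depend on $\e$, and it equals $Y+\sigma D(Y)+O(\sigma^2)$ in $C^1$ on compact intervals.

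For a fixed small $\sigma$, this map has $N+1$ hyperbolic fixed points. They persist under a small change of $(K,\kappa_1,\dots,\kappa_N)$, which can be chosen to make $\Gamma$ non-resonant. As $\e\to0$, the perturbations tend to zero and the $N+1$ limit cycles tend to $\Gamma$. \qed

\begin{thebibliography}{99}

\bibitem{AGN} K. S. Andrade, O. M. L. Gomide and D. D. Novaes, \emph{Bifurcation diagrams of global connections in Filippov systems}, arXiv:1905.11950.

\bibitem{BS} C. Bonet Rev\'es and T. M. Seara, \emph{Regularization of sliding global bifurcations derived from the local fold singularity of Filippov systems}, Discrete Contin. Dyn. Syst. 36 (2016), 3545--3601.

\bibitem{CFL} X. Chen, Z. Fang and T. Li, \emph{Bifurcations of grazing loops of arbitrary tangent multiplicity in piecewise-smooth systems}, arXiv:2605.05939.

\bibitem{Con} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

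\bibitem{Duk} A. Dukov, \emph{Multiplicity of limit cycles that appear after perturbations of hyperbolic polycycles}, arXiv:2201.03652.

\bibitem{Fil} A. F. Filippov, \emph{Differential Equations with Discontinuous Righthand Sides}, Kluwer, 1988.

\bibitem{Gab} A. Gabrielov, \emph{Multiplicities of Pfaffian intersections, and the {\L}ojasiewicz inequality}, Selecta Math. (N.S.) 1 (1995), 113--127.

\bibitem{HK} R. Huzak and K. U. Kristiansen, \emph{The number of limit cycles for regularized piecewise polynomial systems is unbounded}, J. Differential Equations 342 (2023), 34--62.

\bibitem{HKPS} R. Huzak, K. U. Kristiansen, O. H. Perez and A. L. M. Tomaz da Silva, \emph{Cyclicity of sliding cycles in regularizations of piecewise linear two-folds}, arXiv:2609.18561.

\bibitem{Kho} A. G. Khovanskii, \emph{Fewnomials}, Translations of Mathematical Monographs 88, Amer. Math. Soc., 1991.

\bibitem{K17} K. U. Kristiansen, \emph{Blowup for flat slow manifolds}, Nonlinearity 30 (2017), 2138--2184.

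\bibitem{K20} K. U. Kristiansen, \emph{The regularized visible fold revisited}, J. Nonlinear Sci. 30 (2020), 2463--2511.

\bibitem{Llo} N. G. Lloyd, \emph{A note on the number of limit cycles in certain two-dimensional systems}, J. London Math. Soc. (2) 20 (1979), 277--286.

\bibitem{Mou} A. Mourtada, \emph{Cyclicit\'e finie des polycycles hyperboliques de champs de vecteurs du plan. Algorithme de finitude}, Ann. Inst. Fourier 41 (1991), 719--753.

\bibitem{NR} D. D. Novaes and G. Rond\'on, \emph{Smoothing of nonsmooth differential systems near regular-tangential singularities and boundary limit cycles}, arXiv:2003.09547.

\bibitem{NR2} D. D. Novaes and G. Rond\'on, \emph{On limit cycles in regularized Filippov systems bifurcating from homoclinic-like connections to regular-tangential singularities}, arXiv:2005.12986.

\bibitem{OAI} OpenAI, \emph{Uniform bounds for planar polynomial limit cycles}, preprint, 2026, \url{github.com/openai/math}.

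\bibitem{Pan} D. Panazzolo, \emph{Solutions of the equation $a_n+(a_{n-1}+\cdots(a_2+(a_1+x^{r_1})^{r_2}\cdots)^{r_n}=b\,x$}, arXiv:2405.03179.

\bibitem{Sin} D. Singer, \emph{Stable orbits and bifurcation of maps of the interval}, SIAM J. Appl. Math. 35 (1978), 260--267.

\bibitem{ST} J. Sotomayor and M. A. Teixeira, \emph{Regularization of discontinuous vector fields}, in: International Conference on Differential Equations (Lisboa, 1995), World Scientific, 1998, 207--223.

\bibitem{Wil} A. J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. 9 (1996), 1051--1094.

\end{thebibliography}

\end{document}
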